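\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\lds}{lds}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[Outline of a permutation with a prescribed RSK shape]
{Limit shape of the outline of a random permutation with a prescribed RSK shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Robinson--Schensted--Knuth (RSK) algorithm} assigns a Young diagram to
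each permutation. We consider a uniformly random permutation with a prescribed
large diagram and ask which regions near the corners of its plot contain no
points. Romik answered this question for rectangular diagrams. We answer it for
an arbitrary compactly supported limit shape, by an explicit formula in terms of
\emph{Kerov's transition measure}. The same formula gives the length of the
longest monotone subsequence which cuts across any corner rectangle. The proof
applies the \emph{dual conditioning} used by Marciniak and Śniady for the
threshold of Schensted insertion, with a number of inserted letters proportional
to the diameter of the diagram. As an application we show that a random
permutation of size $n$ with no increasing subsequence longer than $a\sqrt n$,
where $0<a<2$, leaves two macroscopic regions empty, and we find the algebraic
curves which bound them.
\end{abstract}

\maketitle

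\section{Introduction}

\subsection{Basic definitions}

The combinatorial facts recalled here can be found in \cite{Ful97}.

\subsubsection{Young diagrams and tableaux}

We use the French convention. The row lengths of a Young diagram $\lambda$ are
$\lambda_1\geq\lambda_2\geq\cdots$, its column lengths are
$\lambda'_1\geq\lambda'_2\geq\cdots$, and $f^\lambda$ is the number of its
standard tableaux. The box in column $x$ and row $y$ has \emph{$u$-coordinate}
$x-y$. In the Russian coordinates $(x-y,x+y)$ the boundary of $\lambda$ is the
graph of a function $\omega_\lambda$, called the \emph{profile}.

All our tableaux have distinct real entries, which increase to the right and
upwards. A tableau with entries in $[0,1]$ is called \emph{Poissonized}. Such
tableaux of a given shape form a polytope, and \emph{uniformly random} refers to
its normalized volume. The \emph{column word} $\col(T)$ lists the columns of $T$
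from left to right, each from top to bottom. We write $\lds(w)$ for the length of
the longest decreasing subsequence of a word $w$, and $w|_{>t}$ for the subword
of letters bigger than~$t$.

\subsubsection{The RSK algorithm}

Let $T\leftarrow w$ be the result of the Schensted row insertion of the
consecutive letters of $w$ into $T$. The \emph{RSK shape} of $w$ is the shape of
$P(w)=\emptyset\leftarrow w$. We will use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The lengths of the first row and of the first column of $P(w)$
are the maximal lengths of an increasing and of a decreasing subsequence of $w$.
\item\label{F2} A permutation and its inverse have the same RSK shape. Reversing
the order of the positions, or of the values, transposes the shape.
\item\label{F3} For each $t$ we have $\lds(w|_{>t})=\lds(\col(P(w))|_{>t})$. The
entries of $P(w)$ which are at most $t$ form the insertion tableau of the
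corresponding subword of $w$. Moreover, $P(\col(T))=T$.
\item\label{F4} A bumping route moves weakly to the left as it goes up. When a
decreasing word is inserted, each route lies weakly to the left of the previous
one and ends in a higher row, so the new boxes form a vertical strip. An ascent
of the word, in contrast, gives a route which does not end in a higher row.
\end{enumerate}

\subsection{The outline of a permutation}

The \emph{plot} of a permutation $\sigma$ of size $n$ is the set of the points
$\big(\frac in,\frac{\sigma(i)}n\big)$. For $s,t\in[0,1]$ let
\[ L_\sigma(s,t) \]
be the maximal length of a decreasing sequence of points of the plot in the
rectangle $(s,1]\times(t,1]$. It vanishes exactly when this rectangle is empty.
The boundary of the set $\{L_\sigma>0\}$ is the staircase through the
right-to-left maxima of $\sigma$. There is such a staircase for each corner of
the square, and we call the four of them the \emph{outline} of $\sigma$.

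\subsection{Random permutations with constraints on the RSK shape}

\subsubsection{Rectangular shapes}

The extremal permutations in the Erdős--Szekeres theorem are those whose RSK
shape is a square. Romik \cite{Rom06}, see also \cite[Chapter~3]{Rom15}, proved
that the plot of a random permutation of this kind, rescaled to $[-1,1]^2$, fills
the region
\begin{equation}\label{eq:romik}
(X^2-Y^2)^2+2(X^2+Y^2)\leq 3.
\end{equation}
The proof combines the limit shape theorem of Pittel and Romik \cite{PR07} with a
special feature of rectangular shapes: the inverse RSK algorithm just pairs the
entries of the two tableaux, column by column. No such pairing is available for
a general shape, and we are not aware of an extension of the result beyond
rectangles. The survey \cite{BFW26} discusses it in the context of permutons.

\subsubsection{Short increasing subsequences}

Another natural constraint is that $\sigma$ has no increasing subsequence longer
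than $d$. For fixed $d$ the plot collapses onto a diagonal, and Hoffman, Rizzolo
and Slivken \cite{HRS} found its fluctuations. For $d\approx a\sqrt n$ with
$0<a<2$ this is the lower tail event in the Ulam--Hammersley problem. The optimal
Young diagram and the exponential rate of this event are known
\cite{LS77,Sep98a,DZ99}. As far as we know, the outline of the conditioned
permutation has not been determined. The closest solved relative which we know
of is the five-vertex lattice model, whose limit shapes were studied with the
Bethe ansatz in \cite{dGKW21}.

\subsubsection{The threshold for Schensted insertion}

For a Poissonized tableau $T$, Marciniak and Śniady \cite{MS24} define the
\emph{threshold} $F_T(u)$ as the infimum of the letters whose insertion creates a
box with $u$-coordinate bigger than $u$. They compute its cumulants for a
uniformly random $T$ of any shape; see \cite{MS23} for asymptotic consequences.
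For a random permutation with a given RSK shape this describes the last letter,
which is recovered by one reverse insertion. The argument cannot simply be
iterated, because the tableau left after a reverse insertion is no longer
uniformly random.

\subsection{Problem statement and paper overview}

\begin{problem}[Limit shape of the outline]\label{prob}
Let $\sigma$ be a uniformly random permutation whose RSK shape is a given large
Young diagram. Find the asymptotic outline of $\sigma$. Find it also for a
uniformly random permutation of size $n$ with no increasing subsequence longer
than $a\sqrt n$.
\end{problem}

Theorems \ref{thm:main} and \ref{thm:lis} answer the two parts of this problem.
\begin{itemize}
\item Section \ref{sec:def} introduces the functions which appear in the answer.
\item Section \ref{sec:main} states the main result and sketches its proof.
\item Section \ref{sec:lis} applies it to permutations with short increasing
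subsequences.
\item Sections \ref{sec:thresholds} to \ref{sec:proof} prove the main result.
\end{itemize}

\section{Additional definitions}\label{sec:def}

\subsection{Transition and cotransition measures}

The facts in this subsection and the next one are due to Kerov
\cite{Ker93,Ker03}. Let $\lambda$ have $n\geq1$ boxes. Let $\mathsf x_i$ be the
$u$-coordinates of its concave corners (addable boxes), and $\mathsf y_i$ those
of its convex corners (removable boxes). The \emph{transition measure}
$\mu_\lambda$ and the \emph{cotransition measure} $\nu_\lambda$ are the
probability measures on these two sets given by
\[
\mu_\lambda(\square)=\frac{f^{\lambda+\square}}{(n+1)f^\lambda},\qquad
\nu_\lambda(\square)=\frac{f^{\lambda-\square}}{f^\lambda}.
\]
The measure $\mu_\lambda$ has mean $0$ and variance $n$. Kerov's product formula
states that
\begin{equation}\label{eq:kerov}
G_\lambda(z):=\int\frac{\mu_\lambda(dv)}{z-v}
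=\frac{\prod_i(z-\mathsf y_i)}{\prod_i(z-\mathsf x_i)},\qquad
\frac1{G_\lambda(z)}=z-n\int\frac{\nu_\lambda(dv)}{z-v}.
\end{equation}
Put
\[ u_i=\lambda_i-i+1,\qquad v_j=j-\lambda'_j. \]
Thus $u_i$ is the $u$-coordinate of the first empty place in row $i$, and $v_j$
is that of the top of column $j$. For any $M\geq\lambda'_1$ and $d\geq\lambda_1$,
telescoping gives
\begin{equation}\label{eq:rowcol}
G_\lambda(z)=\frac1{z+M}\prod_{i=1}^M\frac{z-u_i+1}{z-u_i}
=\frac1{z-d}\prod_{j=1}^d\frac{z-v_j}{z-v_j+1}.
\end{equation}

\subsection{Large diagrams}

We consider diagrams $\lambda^{(n)}$ with $n$ boxes, where $n\to\infty$, possibly
along a subsequence. \emph{Rescaling} always means dividing lengths by $\sqrt n$.
We assume the following.
\begin{enumerate}[label=(A\arabic*),series=assumptions]
\item\label{A1} For some constant $C$, the diagram $\lambda^{(n)}$ has at most
$C\sqrt n$ rows and at most $C\sqrt n$ columns.
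\item\label{A2} The rescaled profiles converge uniformly to a function $\omega$.
\end{enumerate}
Given \ref{A1}, condition \ref{A2} is equivalent to the weak convergence of the
rescaled transition measures to a measure $\mu$. The rescaled cotransition
measures then converge to a probability measure $\nu$, and
\[
G(z):=\int\frac{\mu(dv)}{z-v},\qquad \frac1{G(z)}=z-\int\frac{\nu(dv)}{z-v}.
\]
For real $v$ we write $G(v)$ for the boundary value $G(v+i0)$. For almost every
$v$ it is finite and non-zero, and $|\arg G(v)|=\frac\pi2(1-\omega'(v))$. Hence
the height, in French coordinates, of the point of the limit profile with a given
$u$-coordinate is
\begin{equation}\label{eq:c}
c(u):=\frac{\omega(u)-u}2=\frac1\pi\int_u^\infty|\arg G(v)|\,dv .
\end{equation}

Let $K$ be the support of $\nu$. Every point of $K$ is a limit of rescaled convex
corners. Our last assumption is the converse.
\begin{enumerate}[label=(A\arabic*),resume=assumptions]
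\item\label{A3} The maximal distance from $K$ of the rescaled $u$-coordinate of a
convex corner of $\lambda^{(n)}$ tends to zero.
\end{enumerate}
This excludes microscopic steps on the straight horizontal and vertical parts of
the limit profile. Such steps are invisible in $\omega$, but they contribute to
the exact formula for the outline in Proposition \ref{prop:corner}.

\subsection{The functions $S$, $\cN$ and $D$}

For $\ell\geq0$, $u\in\R$ and $s,t\in[0,1]$ define
\begin{align}
S(\ell,u)&=\frac1\pi\int_u^\infty\big|\arg\big(1+\ell G(v)\big)\big|\,dv,
\label{eq:S}\\
\cN(u,t)&=\sup_{\ell\geq0}\big[S(\ell,u)-\ell(1-t)\big],\label{eq:N}\\
D(s,t)&=\max_{u\in K}\big[c(u)-\cN(u,s)-\cN(u,t)\big].\label{eq:D}
\end{align}

For $r\geq0$ the function $G/(1+rG)$ is the Cauchy transform of a compactly
supported probability measure $\mu^r$, which is weakly continuous in $r$. The
measure $\xi^\ell=\int_0^\ell\mu^r\,dr$ has the Cauchy transform
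$\log(1+\ell G)$, whose imaginary part is bounded. Stieltjes inversion therefore
gives
\begin{equation}\label{eq:average}
S(\ell,u)=\xi^\ell\big((u,\infty)\big)=\int_0^\ell\mu^r\big((u,\infty)\big)\,dr.
\end{equation}
This is the spectral averaging formula for rank one perturbations \cite{Sim95}.

It follows that $0\leq S(\ell,u)\leq\ell$. By \eqref{eq:c} and \eqref{eq:S},
$S(\ell,u)$ increases to $c(u)$ as $\ell\to\infty$, and both $S$ and $\cN$ are
$1$-Lipschitz in $u$. The function $\cN(u,\cdot)$ is finite, convex,
non-decreasing and lower semicontinuous, hence continuous on $[0,1]$. It
satisfies $\cN(u,0)=0$ and $\cN(u,1)=c(u)$. Thus $D$ is continuous and
non-increasing in each variable.

\section{The main result}\label{sec:main}

\subsection{Limit shape of the outline}

\begin{theorem}[The main result]\label{thm:main}
Assume \ref{A1}--\ref{A3}, and let $\sigma_n$ be a uniformly random permutation
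with RSK shape $\lambda^{(n)}$.
\begin{enumerate}[label=(\alph*)]
\item\label{Ma} In probability,
\[ \sup_{s,t\in[0,1]}\Big|\frac{L_{\sigma_n}(s,t)}{\sqrt n}
-\max\big(D(s,t),0\big)\Big|\longrightarrow0. \]
\item\label{Mb} For each $\epsilon>0$ the following holds with probability
tending to one. Every rectangle $(s,1]\times(t,1]$ with $D(s,t)\leq-\epsilon$
contains no point of the plot, and every such rectangle with
$D(s,t)\geq\epsilon$ contains one.
\item\label{Mc} If $c(\max K)>0$, that is, if the limit diagram ends on the right
with a vertical edge, then $D(1,1)<0$, and $D$ does not vanish at two points
$(s,t)$, $(s',t')$ with $s<s'$ and $t<t'$.
\end{enumerate}
\end{theorem}

In case \ref{Mc} a macroscopic neighborhood of the corner $(1,1)$ is empty, and
the corresponding part of the outline converges to the curve $D=0$. By \ref{F2}
the plot is invariant in law under the rotation by $180^\circ$, which takes care
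of the corner $(0,0)$. For the other two corners we apply the theorem to the
transposed diagrams.

\begin{example}
For square diagrams we have $G(z)=z/(z^2-1)$, $K=\{0\}$ and $c(0)=1$. Write
$\ell=1/z-z$ with $z\in(0,1]$. On the positive half-line the function $1+\ell G$
is negative exactly on $(z,1)$, so $S(\ell,0)=1-z$. For $t\geq\frac12$ this gives
\[ \cN(0,t)=\max_{0<z\leq1}\Big[1-tz-\frac{1-t}z\Big]=1-2\sqrt{t(1-t)}. \]
In the coordinates $X=2s-1$ and $Y=2t-1$ the curve $D=0$ is
$\sqrt{1-X^2}+\sqrt{1-Y^2}=1$. Squaring twice, we recover the boundary of Romik's
region \eqref{eq:romik}.
\end{example}

\begin{remark}
Theorem \ref{thm:main} concerns the outline and the monotone subsequences in
corner rectangles. It does not give the density of the points inside the outline,
and it does not assert that they fill the whole interior.
\end{remark}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

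\subsubsection{Higher thresholds}

To the $j$-th column of a tableau $T$ we attach a step function $N_T(j,\cdot)$
with $\lambda'_j$ unit jumps. Its first jump is the threshold $F_T(v_j)$. In
Section \ref{sec:thresholds} we express $L_\sigma$ exactly in terms of these
functions for the two RSK tableaux of $\sigma$. Both tableaux are uniformly
random, so we never have to follow the inverse RSK algorithm step by step.

\subsubsection{Anti-Pieri growth with many steps}

We insert into a random tableau a random decreasing word of length $\ell\sqrt n$.
Section \ref{sec:pieri} shows that about $S(\ell,u)\sqrt n$ of the new boxes land
to the right of $u\sqrt n$.

\subsubsection{Legendre inversion}

The same number of boxes is, up to a small error, the Legendre transform of
$N_T(j,\cdot)$. In Section \ref{sec:proof} we invert this transform.

\subsection{The key idea behind Theorem \ref{thm:main}}

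The idea is the \emph{dual conditioning} of \cite{MS24}, which goes back to the
Pieri growth of Romik and Śniady \cite{RS15}. Conditioning the inserted letters
to decrease is the same as conditioning the new boxes to move to the left. On the
side of the letters this probes the tableau, and on the side of the boxes
everything can be computed from Kerov's product formula. In \cite{MS24} a fixed
number $k$ of letters gives the $k$-th moment of one threshold. Here a number of
letters of order $\sqrt n$ gives the Legendre transform of all the higher
thresholds of a column at once. The final step, recovering a limit shape from a
solvable one-parameter family by convex duality, is familiar from growth models;
see for example \cite{Sep98b}.

\section{Application: permutations with short increasing subsequences}
\label{sec:lis}

For $0<a<2$ put
\[ g=\frac1a+\frac a4,\qquad b=\frac1a-\frac a4, \]
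so that $g^2-b^2=1$ and $2g-2b=a$. For $r>0$ let $\delta(r)$ be the smaller root
of
\begin{equation}\label{eq:delta}
\delta^2-\Big(a+gr+\frac gr\Big)\delta+b^2=0 .
\end{equation}

\begin{theorem}[Outline under the lower tail conditioning]\label{thm:lis}
Let $d_n/\sqrt n\to a\in(0,2)$. Let $\sigma_n$ be uniformly random among the
permutations of size $n$ with no increasing subsequence longer than $d_n$. Then
the conclusions of all three parts of Theorem \ref{thm:main} hold with
\begin{equation}\label{eq:Da}
D(s,t)=\inf_{r>0}\Big[gr(1-s)+\frac gr(1-t)-\delta(r)\Big].
\end{equation}
On the other hand, any fixed neighborhoods of the corners $(0,1)$ and $(1,0)$
contain points of the plot with probability tending to one.
\end{theorem}

The empty region near $(1,1)$ is therefore bounded by the envelope of the lines
$gr(1-s)+\frac gr(1-t)=\delta(r)$, which is an algebraic curve. The case $r=1$
shows that it crosses the diagonal at
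\[ 1-s=1-t=\frac12\bigg(1-a\sqrt{\frac2{a^2+4}}\bigg)^{2}. \]
The limits $r\to0$ and $r\to\infty$ show that it meets the sides of the square at
the distance $b^2/g^2=\big(\frac{4-a^2}{4+a^2}\big)^2$ from the corner.

\begin{proof}
Write $d=d_n$ and $\mathsf w(\lambda)=(f^\lambda/|\lambda|!)^2$. Let $Z_m$ be the
total weight of the diagrams with $m$ boxes and at most $d$ columns, and let
$\E_m$ be the expectation for the normalized weights. By RSK, $m!\,Z_m$ is the
probability that a uniform permutation of size $m$ has no increasing subsequence
longer than $d$, and $\E_m$ describes its shape on this event. Given the shape,
the permutation is uniform. We first verify \ref{A1}--\ref{A3} in probability.
The limit diagram is the optimal one of Logan and Shepp \cite{LS77}; we derive it
in the form which we need.

If $\rho=\lambda+\square$ and $|\lambda|=m$, then
\begin{equation}\label{eq:balance}
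\mathsf w(\lambda)\,\mu_\lambda(\square)=(m+1)\,\mathsf w(\rho)\,\nu_\rho(\square).
\end{equation}
Set $\kappa_m=(m+1)Z_{m+1}/Z_m\leq1$. In Steps 1 and 2, $m=m(n)$ is any sequence
with $m/n\to1$.

\medskip
\emph{Step 1: the number of rows.} Summing \eqref{eq:balance} and using
Cantelli's inequality, we get
\[ \kappa_m=\E_m\,\mu_\lambda\big((-\infty,d)\big)\geq\frac{d^2}{d^2+m}. \]
In a uniform permutation the pattern of $k$ given positions is independent of the
pattern of the remaining ones. The conditional expected number of decreasing
subsequences of length $k$ is thus at most
\[ \binom mk\frac1{k!}\,\frac1{\kappa_{m-k}\cdots\kappa_{m-1}}
\leq\bigg(\frac{e^2m\,(1+m/d^2)}{k^2}\bigg)^{k}. \]
For $k=\lceil C\sqrt n\,\rceil$ with $C$ large this tends to zero, which gives
\ref{A1}.

\medskip
\emph{Step 2: the limit diagram.} Pass to a subsequence along which the rescaled
measures $(\tilde\mu_\lambda,\tilde\nu_\lambda)$ converge in law to a possibly
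random pair $(\mu,\nu)$. Let $\phi,\psi$ be continuous functions with compact
supports in $(-\infty,a)$, and let $\Theta$ be a bounded continuous function of a
measure. By \eqref{eq:kerov}, adding one box changes the rescaled measures by
$o(1)$ in the weak topology. Hence \eqref{eq:balance} gives
\begin{equation}\label{eq:symmetric}
\E_m\big[\Theta(\tilde\mu_\lambda)\,\tilde\mu_\lambda(\phi)\,\tilde\nu_\lambda(\psi)\big]
=\kappa_m\,\E_{m+1}\big[\Theta(\tilde\mu_\rho)\,\tilde\nu_\rho(\phi)\,\tilde\nu_\rho(\psi)\big]+o(1).
\end{equation}
The expectation on the right is symmetric in $\phi$ and $\psi$, so
$\mu(\phi)\nu(\psi)=\mu(\psi)\nu(\phi)$ almost surely.

Both measures live on $(-\infty,a]$. The measure $\nu$ has no atom at $a$,
because $1/G(z)$ stays bounded as $z\downarrow a$. Also $\mu$ is not concentrated
at $a$, because its mean is zero. Therefore $\mu$ is the sum of $\gamma^{-1}\nu$
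and an atom of mass $1-\gamma^{-1}$ at $a$, for some $\gamma\in[1,\infty)$.
Equivalently,
\begin{equation}\label{eq:quadratic}
\gamma G(z)+\frac1{G(z)}=R(z):=z+\frac{\gamma-1}{z-a}.
\end{equation}
On $(a,\infty)$ we have $G>0$, so $R\geq2\sqrt\gamma$ there. Since $a<2$, this
excludes $\gamma=1$. Thus $G$ decreases from $\infty$ to $0$ on $(a,\infty)$, and
the minimum of $R$ on this interval equals $2\sqrt\gamma$. This means that
$a+2\sqrt{\gamma-1}=2\sqrt\gamma$, so $\gamma=g^2$. Equation \eqref{eq:quadratic}
now determines $G$, which proves \ref{A2}.

For $z<a$ we have $R(z)\leq a-2b<2g$. Therefore $G(z)$ is non-real exactly when
$R(z)>-2g$. It follows that $K=[e_-,e_+]$, where $a-e_\pm>0$ are the two roots of
\eqref{eq:delta} for $r=1$. Since $G$ is decreasing off the support of $\mu$,
\begin{equation}\label{eq:modulus}
|G|=\frac1g\ \text{ on } K,\qquad
-\frac1g<G<0\ \text{ on }(-\infty,e_-),\qquad
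G<-\frac1g\ \text{ on }(e_+,a).
\end{equation}

Taking $\Theta=1$, and $\phi=\psi=1$ on $K$, in \eqref{eq:symmetric}, we see that
$\kappa_m\to1/\gamma$. The sequence $m(n)$ was arbitrary, so
\begin{equation}\label{eq:ratio}
(\gamma n)^{p}\,Z_{n+p}/Z_n=e^{o(\sqrt n)}\qquad\text{uniformly for }p=O(\sqrt n).
\end{equation}

\medskip
\emph{Step 3: no stray corners.} We move a single particle, as is usual for
discrete Coulomb gases; compare \cite{Joh00}. The convex corners are among the
particles $v_1<\dots<v_d\leq d$, and any such integers come from a diagram with
at most $d$ columns. By the hook length formula,
\begin{equation}\label{eq:gas}
(\gamma n)^{|\lambda|}\,\mathsf w(\lambda)=\mathrm{const}\cdot
\prod_{i<j}(v_i-v_j)^2\prod_j\frac{(\gamma n)^{d-v_j}}{((d-v_j)!)^2}.
\end{equation}
The rescaled particles have the limit density $\eta=(1+\omega')/2$ on
$(-\infty,a)$, which vanishes off $K$. The second formula in \eqref{eq:rowcol}
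gives
\[ G(z)=\frac1{z-a}\exp\Big(-\int\frac{\eta(v)\,dv}{z-v}\Big). \]

Suppose that $\lambda$ satisfies \ref{A1} and is $o(1)$-close to the limit
diagram. Moving one particle from $x\sqrt n$ to a vacant site $x'\sqrt n$
multiplies \eqref{eq:gas} by $\exp\big(2\sqrt n\,[V(x')-V(x)+o(1)]\big)$, where
\[ V(x)=\int\log|x-v|\,\eta(v)\,dv+(a-x)\Big(1+\log\frac g{a-x}\Big). \]
The error is uniform for bounded $x$ and $x'$. Indeed, the particles occupy
distinct integers, so those within a rescaled distance $h$ contribute only
$O(h|\log h|)+o(1)$ to the Riemann sum. Off $K$ we have $V'=-\log(g|G|)$. By
\eqref{eq:modulus}, $V$ strictly increases as we approach $K$ from either side.

A particle at a rescaled distance at least $\epsilon$ from $K$ can therefore be
moved to a vacant site on the same side of $K$, at a distance between
$\epsilon/4$ and $\epsilon/2$, with a gain of a factor $e^{c_\epsilon\sqrt n}$
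for some $c_\epsilon>0$. This operation is at most $O(n)$-to-one and changes the
number of boxes by $O(\sqrt n)$. By \eqref{eq:ratio}, such a particle exists with
probability at most $e^{-c_\epsilon\sqrt n+o(\sqrt n)}+o(1)$. This proves
\ref{A3}.

We may now apply Theorem \ref{thm:main} conditionally on the shape. Its part
\ref{Mc} applies because $c(e_+)=a-e_+>0$.

\medskip
\emph{Step 4: evaluation of $D$.} We have
$D(s,t)=\max_{u\in K}\inf_{\ell,\ell'\geq0}\Phi(u;\ell,\ell')$, where
\[ \Phi(u;\ell,\ell')=\ell(1-s)+\ell'(1-t)+c(u)-S(\ell,u)-S(\ell',u). \]
In the interior of $K$,
\[ -\pi\,\partial_u\Phi=\arg(1+\ell G)+\arg(1+\ell'G)-\arg G\in(-\pi,\pi). \]
This is the argument of $1/G+\ell+\ell'+\ell\ell'G$, whose imaginary part is
$(g^2-\ell\ell')\,|\operatorname{Im}G|$ by \eqref{eq:modulus}. Thus $\Phi$ is
decreasing, constant or increasing in $u\in K$, according to whether $\ell\ell'$
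is smaller than, equal to, or bigger than $g^2$. It is also convex in
$(\ell,\ell')$, by Lemma \ref{lem:transform} below. Sion's minimax theorem
\cite{Sio58} allows us to exchange the maximum over a compact interval with the
infimum over a convex set, for a continuous function which is quasi-concave in
the first variable and convex in the second. Hence
\[ D(s,t)=\min\Big(\inf_{\ell\ell'\leq g^2}\Phi(e_-;\ell,\ell'),\
\inf_{\ell\ell'\geq g^2}\Phi(e_+;\ell,\ell')\Big). \]

By \eqref{eq:modulus} we have $S(\ell,e_-)=\ell$ for $\ell\leq g$, and
$S(\ell,e_+)=a-e_+$ for $\ell\geq g$. In the first infimum we may therefore
increase any variable smaller than $g$ without increasing $\Phi$. In the second
we may decrease any variable bigger than $g$. Both infima can thus be restricted
to the hyperbola $\ell=gr$, $\ell'=g/r$, on which $\Phi$ does not depend on $u$.

Suppose that $r\geq1$; the other case is symmetric. Then $S(\ell,e_+)=c(e_+)$ and
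$S(\ell',e_+)=a-z$, where $z\in[e_+,a)$ solves $G(z)=-1/\ell'$. By
\eqref{eq:quadratic} we have $R(z)=-gr-g/r$, so $a-z$ is a root of
\eqref{eq:delta}. It is the smaller root, since $a-z\leq a-e_+<b$. This proves
\eqref{eq:Da}.

\medskip
\emph{Step 5: the other two corners.} Consider the transposed diagrams, and let
$\mu$, $K$, $c$, $S$, $\cN$, $D$ now refer to them. Then $c>0$ in the interior of
$K$, and $\mu([u,\infty))\to0$ as $u\uparrow\max K$. Concavity of $S(\cdot,u)$
and \eqref{eq:average} give $S(\ell,u)\leq\ell\,\mu([u,\infty))$. For any $s,t<1$
we can thus choose $u\in K$ with $c(u)>0$ and $\cN(u,s)=\cN(u,t)=0$. Hence
$D(s,t)>0$, and Theorem \ref{thm:main}\ref{Mb} completes the proof.
\end{proof}

\section{Higher thresholds}\label{sec:thresholds}

This section is deterministic.

\subsection{Insertion of a decreasing word}

Let $T$ be a tableau of shape $\lambda$ with entries in $(0,1)$, and let
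$1\leq j\leq\lambda_1$. Let $T^{[j]}$ be the tableau formed by the columns
$j,j+1,\dots$ of $T$. We define
\[ N_T(j,t)=\lambda'_j-\lds\big(\col(T^{[j]})|_{>t}\big),\qquad t\in[0,1]. \]
This function increases from $0$ to $\lambda'_j$ by unit jumps, located at
entries of $T$.

\begin{lemma}\label{lem:insertion}
Let $w=(w_1>\dots>w_k)$ be a word with letters in $(0,1)$ which do not occur in
$T$. The number $S_j$ of new boxes of $T\leftarrow w$ in the columns
$j+1,j+2,\dots$ is
\begin{equation}\label{eq:min}
S_j=\min_{t\in[0,1]}\big[N_T(j,t)+\#\{i:w_i>t\}\big].
\end{equation}
These are exactly the new boxes with $u$-coordinate bigger than $v_j$.
\end{lemma}

\begin{proof}
The new boxes form a vertical strip. Those in the rows $i\leq\lambda'_j$ lie in
the columns $>j$, and those in the higher rows lie in the columns $\leq j$. This
gives the last claim.

Let $j=1$. The first column of $T\leftarrow w$ has the length
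\[ \lds(\col(T)\,w)=\max_t\big[\lds(\col(T)|_{>t})+\#\{i:w_i\leq t\}\big]. \]
This length is also $\lambda'_1+k-S_1$, which proves \eqref{eq:min} for $j=1$.

For general $j$ it suffices to show that $S_j$ does not change when $T$ is
replaced by $T^{[j]}$, with the numbering of the columns retained. Call a box of
a bumping route \emph{right} if its column is bigger than $j$. The right boxes
form an initial segment of the route, and they lie in the rows
$i\leq\lambda'_j$. A route which has a box that is not right reaches the row
$\lambda'_j+1$. We claim that the right segments are the same in the two
processes, and argue by induction on the letter and then on the row.

Suppose that the current route arrives at a row $i\leq\lambda'_j$ through right
boxes only, carrying the same number $x$ in both processes. If an earlier route
visited this row at a box which is not right, then it did so in both processes.
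By \ref{F4} the current box is then not right in either of them. Otherwise the
entry of $T$ in column $j$ and row $i$ is still in its place in both processes.
The current box is right exactly when $x$ exceeds this entry, and in that case
the two processes make the same step. This proves the claim.
\end{proof}

For $k=1$ the lemma says that the first jump of $N_T(j,\cdot)$ is the threshold
$F_T(v_j)$. At the other extreme, suppose that $k\geq\lambda'_1$ and that all
letters of $w$ lie in an interval $(t,t+\epsilon)$ free of entries of $T$. Then
\begin{equation}\label{eq:cluster}
S_j=N_T(j,t)\qquad\text{for every }j.
\end{equation}
Each row receives at most one new box, so \eqref{eq:cluster} implies
\begin{equation}\label{eq:lip}
|N_T(j,t)-N_T(j',t)|\leq|\lambda'_j-\lambda'_{j'}|\leq|v_j-v_{j'}|.
\end{equation}

\subsection{The corner formula}

Let $\Pi$ be a set of $n$ points in $(0,1)^2$ with distinct coordinates. Let $P$
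be the insertion tableau of the second coordinates, read from left to right. Let
$Q$ be the insertion tableau of the first coordinates, read from bottom to top.
By \ref{F2} they have a common shape $\lambda$. Define $L_\Pi$ in the same way as
$L_\sigma$.

\begin{proposition}\label{prop:corner}
For all $s,t\in[0,1]$,
\[ L_\Pi(s,t)=\max\Big(0,\ \max_{j}\big[\lambda'_j-N_Q(j,s)-N_P(j,t)\big]\Big). \]
It is enough to use the columns $j$ whose tops are convex corners.
\end{proposition}

\begin{proof}
Both sides vanish for $s=1$, so let $s<1$. Add to $\Pi$ a decreasing sequence of
$k\geq n$ points. Choose their second coordinates bigger than $1$, and their
first coordinates in an interval $(s,s+\epsilon)\subset(0,1)$ free of entries of
$Q$. Let $\tilde P$ be the insertion tableau of the second coordinates of the
enlarged set.

A decreasing sequence which uses an added point consists of added points followed
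by points of $\Pi$ to the right of $s$. Any other decreasing sequence has at most
$n\leq k$ points. By \ref{F3},
\begin{equation}\label{eq:first}
\lds\big(\col(\tilde P)|_{>t}\big)=k+L_\Pi(s,t).
\end{equation}

Read from bottom to top, the first coordinates of the added points form a
decreasing word $w$. By \ref{F2} and \ref{F3}, the tableau $\tilde P$ consists of
$P$ and of the vertical strip created by $Q\leftarrow w$, and the added entries
increase along this strip from bottom to top. They therefore appear in
$\col(\tilde P)$ in decreasing order. Those which precede the entries of the
$j$-th column of $P$ are the ones in the columns $\leq j$. By \eqref{eq:cluster}
there are $k-N_Q(j,s)$ of them.

A decreasing subsequence of $\col(\tilde P)$ consists of added entries followed
by entries of $P$. Distinguishing the column of the first entry of $P$, if there
is one, we obtain
\[ \lds\big(\col(\tilde P)|_{>t}\big)
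=\max\Big(k,\ \max_j\big[k-N_Q(j,s)+\lambda'_j-N_P(j,t)\big]\Big). \]
Comparison with \eqref{eq:first} gives the formula. By \eqref{eq:lip}, columns of
equal length give equal terms.
\end{proof}

\begin{remark}
The jumps of $N_T(j,\cdot)$ are the entries of the $j$-th column of the
\emph{right key} of $T$, in the sense of Lascoux and Schützenberger \cite{LS90}.
The principle that keys detect empty corners of an RSK input underlies Lascoux's
non-symmetric Cauchy identities \cite{Las03,AE15}, and Proposition
\ref{prop:corner} is a quantitative form of it. Our proofs do not use the theory
of keys.
\end{remark}

\section{Anti-Pieri growth with many steps}\label{sec:pieri}

\subsection{Dual conditioning}

Let $T$ be a uniformly random Poissonized tableau of shape $\lambda$, where
$|\lambda|=n$. Independently, take $k$ independent uniform letters from $[0,1]$
and sort them into a decreasing word $w$. Let $I$ be the set of the rows which
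receive a new box in $T\leftarrow w$, and write $\E_k$ for the expectation. The
new boxes have the $u$-coordinates $u_i$ with $i\in I$.

Fix $M>\lambda'_1+k$. For $J\subseteq\{1,\dots,M\}$ put
\begin{equation}\label{eq:W}
W(J)=\prod_{i\in J}\frac1{u_i+M}\prod_{i\in J,\ j\notin J}\frac{u_i-u_j+1}{u_i-u_j}.
\end{equation}

\begin{lemma}\label{lem:dual}
For $|J|=k$ we have $\Pro(I=J)=k!\,W(J)$. In particular,
\begin{equation}\label{eq:norm}
\sum_{|J|=k}W(J)=\frac1{k!}.
\end{equation}
\end{lemma}

\begin{proof}
This is the argument of \cite[Section~5]{MS24}. The insertion tableau of $n$
independent uniform letters, conditioned to have the shape $\lambda$, is a
uniformly random Poissonized tableau \cite[Lemma~5.1]{MS24}. Inserting further
independent uniform letters into $T$ therefore produces the Plancherel growth
process started from $\lambda$. By \ref{F4}, the next $k$ letters decrease
exactly when their boxes are added in increasing rows. This event has probability
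$1/k!$.

For a given vertical strip $\rho/\lambda$ there is one such path. Its probability
is the product of the transition probabilities, which equals
$\frac{f^\rho/(n+k)!}{f^\lambda/n!}$. With $h_i=u_i+M-1$ the hook length formula
reads $f^\lambda/n!=\prod_{i<j}(h_i-h_j)/\prod_ih_i!$, so this ratio is $W(J)$.
If adding boxes to the rows in $J$ does not give a Young diagram, then $W(J)=0$.
\end{proof}

\subsection{Two exact identities}

Consider the observable
\[ Y_J(z)=\prod_{i\in J}\frac{z-u_i+1}{z-u_i}. \]
The second identity below is a loop equation, of the kind used for interacting
Bernoulli walks by Gorin and Huang \cite{GH24}.

\begin{lemma}\label{lem:identities}
For $k\geq1$,
\begin{gather}
\E_k\,Y_I(z)=1+k\,G_\lambda(z),\label{eq:id1}\\
\E_k\,\frac1{Y_I(z-1)}+k\,G_\lambda(z)\,\E_{k-1}\,\frac1{Y_I(z)}=1.\label{eq:id2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{eq:id1}.} Both sides equal $1$ at infinity and have only
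simple poles, at the points $u_i$. By \eqref{eq:rowcol} and \eqref{eq:W}, the
residue of the left-hand side at $u_i$ is
\[ k!\sum_{|J|=k,\ i\in J}W(J)\prod_{j\in J\setminus\{i\}}\frac{u_i-u_j+1}{u_i-u_j}
=k!\,\mu_\lambda(u_i)\sum_{|J'|=k-1,\ i\notin J'}W^{(i)}(J'), \]
where $W^{(i)}$ is given by \eqref{eq:W} with the index $i$ deleted. If
$\mu_\lambda(u_i)\neq0$, then $i\leq\lambda'_1+1$. The numbers $h_j$ with
$j\neq i$ then encode a diagram with $M-1$ rows, at least $k$ of which are empty,
and $W^{(i)}$ is the weight \eqref{eq:W} for this diagram. By \eqref{eq:norm} the
last sum is $1/(k-1)!$. The residue is therefore $k\,\mu_\lambda(u_i)$, as
required.

\medskip
\emph{Proof of \eqref{eq:id2}.} The left-hand side divided by $k!$ is
\[ \sum_{|J|=k}W(J)\prod_{j\in J}\frac{z-u_j-1}{z-u_j}
+\sum_{|J'|=k-1}\frac{W(J')}{z+M}\prod_{j\notin J'}\frac{z-u_j+1}{z-u_j}. \]
There is no pole at $-M$, because $u_M=1-M$, and $M\notin J'$ whenever
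$W(J')\neq0$. For $i\notin J'$, definition \eqref{eq:W} gives
\[ W(J'\cup\{i\})\prod_{j\in J'}\frac{u_i-u_j-1}{u_i-u_j}
=\frac{W(J')}{u_i+M}\prod_{j\notin J',\ j\neq i}\frac{u_i-u_j+1}{u_i-u_j}. \]
Hence the residues at $u_i$ of the terms indexed by $J'\cup\{i\}$ and by $J'$
cancel. The function is constant, and its value at infinity is $1/k!$.
\end{proof}

\subsection{The law of large numbers for the strip}

\begin{proposition}\label{prop:strip}
Assume \ref{A1} and \ref{A2}. Let $\lambda=\lambda^{(n)}$ and
$k=\lfloor\ell\sqrt n\rfloor$, with $\ell\geq0$ fixed. Then, in probability,
\[ \sup_{u\in\R}\Big|\frac{\#\{i\in I:u_i>u\sqrt n\}}{\sqrt n}-S(\ell,u)\Big|
\longrightarrow0. \]
\end{proposition}

\begin{proof}
Let $z>\lambda_1+1$ be real, so that all the quantities below are positive. By
Jensen's inequality and \eqref{eq:id1},
\[ \E_{k+1}\frac1{Y_I(z-1)}\geq\frac1{1+(k+1)G_\lambda(z-1)}. \]
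Substitute this into \eqref{eq:id2} with $k+1$ in place of $k$. For $Y=Y_I(z)$ we
obtain
\[ \E_k[Y]\ \E_k\Big[\frac1Y\Big]
\leq\frac{G_\lambda(z-1)}{G_\lambda(z)}\cdot
\frac{1+kG_\lambda(z)}{1+(k+1)G_\lambda(z-1)}
\leq\frac{G_\lambda(z-1)}{G_\lambda(z)}\leq1+\frac1{z-\lambda_1-1}. \]
With $\bar Y=Y/\E_k[Y]$ this means that
\[ \E_k\frac{(\bar Y-1)^2}{\bar Y}\leq\frac1{z-\lambda_1-1}. \]
Take $z=\zeta\sqrt n$ with $\zeta>C$. Then $\bar Y\to1$ in probability, and
$\E_k[Y]\to1+\ell G(\zeta)$.

Let $\xi_n$ be the measure with mass $1/\sqrt n$ at each point $u_i/\sqrt n$,
$i\in I$. These measures have uniformly bounded masses and supports, and
\[ \int\frac{\xi_n(dv)}{\zeta-v}=\log Y+O(n^{-1/2})\longrightarrow\log\big(1+\ell G(\zeta)\big) \]
in probability. Thus $\xi_n\to\xi^\ell$ weakly in probability. The limit has no
atoms, so the distribution functions converge uniformly, and \eqref{eq:average}
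finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We assume \ref{A1}--\ref{A3} throughout. Let $T_n$ be a uniformly random
Poissonized tableau of shape $\lambda^{(n)}$.

\subsection{The Legendre transform of the higher thresholds}

\begin{lemma}\label{lem:transform}
Let $u\in K$, and let $j=j(n)$ be columns with $v_j/\sqrt n\to u$. For each
$\ell\geq0$,
\[ \min_{t\in[0,1]}\Big[\frac{N_{T_n}(j,t-)}{\sqrt n}+\ell(1-t)\Big]
=\inf_{t\in[0,1]}\Big[\frac{N_{T_n}(j,t)}{\sqrt n}+\ell(1-t)\Big]
\longrightarrow S(\ell,u) \]
in probability. In particular, $S(\cdot,u)$ is concave for every $u\in K$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:insertion} to the random word from Proposition
\ref{prop:strip}. By the Glivenko--Cantelli theorem,
$\#\{i:w_i>t\}/\sqrt n\to\ell(1-t)$ uniformly in $t$. This gives the convergence.
Suitable columns exist for each $u\in K$, and a limit of infima of affine
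functions is concave.
\end{proof}

\subsection{Differentiability}

Call a point $u\in K$ \emph{regular} if $\int(v-u)^{-2}\,\nu(dv)=\infty$.

\begin{lemma}\label{lem:regular}
Regular points are dense in $K$. If $u$ is regular, then $S(\cdot,u)$ is
continuously differentiable.
\end{lemma}

\begin{proof}
By the differentiation theorem for measures,
$\limsup_{\epsilon\to0}\nu([u-\epsilon,u+\epsilon])/\epsilon>0$ for
$\nu$-almost every $u$. Each such point is regular, which gives the density.

The Cauchy transform of $\mu^r$ is $(1/G+r)^{-1}$, and
\[ \operatorname{Im}\frac1{G(u+i\epsilon)}
=\epsilon\Big(1+\int\frac{\nu(dv)}{(v-u)^2+\epsilon^2}\Big). \]
For regular $u$ it follows that
$\mu^r(\{u\})=\lim_{\epsilon\downarrow0}\epsilon\,|1/G(u+i\epsilon)+r|^{-1}=0$
for all $r$. The integrand in \eqref{eq:average} is therefore continuous in $r$.
\end{proof}

\subsection{Inversion}

\begin{lemma}\label{lem:inversion}
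Let $S$ be a bounded, continuously differentiable function on $[0,\infty)$ with
$0\leq S(\ell)\leq\ell$. Let $N_n$ be non-decreasing functions on $[0,1]$ such
that $N_n(1)\to\sup S$ and
\[ S_n(\ell):=\inf_t\,[N_n(t)+\ell(1-t)]\longrightarrow S(\ell) \]
for all rational $\ell\geq0$. Then $N_n$ converges uniformly to
$\cN(t)=\sup_{\ell\geq0}[S(\ell)-\ell(1-t)]$.
\end{lemma}

\begin{proof}
The functions $S_n$ are concave and $1$-Lipschitz. Hence they converge for all
$\ell$, and $S$ is concave. As in Section \ref{sec:def}, the function $\cN$ is
continuous and non-negative. By monotonicity it suffices to prove pointwise
convergence, and the case $t=1$ is assumed. The bound
$\liminf N_n(t)\geq\cN(t)$ follows from the definition of $S_n$.

Fix $\ell>0$ and choose $t_n$ at which the infimum $S_n(\ell)$ is attained up to
$1/n$. For every $\ell'$ we have
\[ S_n(\ell')\leq S_n(\ell)+(\ell'-\ell)(1-t_n)+1/n. \]
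Each limit point of $1-t_n$ is thus a supergradient of $S$ at $\ell$. It follows
that $t_n\to\tau(\ell):=1-S'(\ell)$, and
\[ N_n(t_n)\longrightarrow S(\ell)-\ell S'(\ell)=\cN(\tau(\ell)). \]
Consequently $\limsup N_n(t)\leq\cN(\tau(\ell))$ whenever $t<\tau(\ell)$.

The function $\tau$ is continuous and non-decreasing, and it tends to $1$ because
$S$ is bounded. Given $t<1$, let $\ell$ decrease to
$\ell_0=\inf\{\ell:\tau(\ell)>t\}$. If $\ell_0>0$, then $\tau(\ell)\to t$. If
$\ell_0=0$, then $\cN(\tau(\ell))\leq S(\ell)\to0$. In both cases
$\limsup N_n(t)\leq\cN(t)$.
\end{proof}

\begin{proposition}[Limit shape of the higher thresholds]\label{prop:key}
In probability,
\[ \max_j\ \sup_{t\in[0,1]}\Big|\frac{N_{T_n}(j,t)}{\sqrt n}
-\cN\Big(\frac{v_j}{\sqrt n},t\Big)\Big|\longrightarrow0, \]
where $j$ runs over the columns whose tops are convex corners of $\lambda^{(n)}$.
\end{proposition}

\begin{proof}
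Let $u$ be regular, and choose columns $j(n)$ with $v_{j(n)}/\sqrt n\to u$. Then
$N_{T_n}(j(n),1)/\sqrt n\to c(u)=\sup S(\cdot,u)$. Every subsequence has a
further subsequence along which the convergence in Lemma \ref{lem:transform}
holds almost surely for all rational $\ell$. Lemmas \ref{lem:regular} and
\ref{lem:inversion} then show that $N_{T_n}(j(n),\cdot)/\sqrt n\to\cN(u,\cdot)$
uniformly, in probability.

Apply this to the points of a finite $\epsilon$-net of $K$ which consists of
regular points. By \ref{A3}, every rescaled convex corner lies within
$\epsilon+o(1)$ of the net. Inequality \eqref{eq:lip} and the Lipschitz property
of $\cN$ bound the maximum in the statement by $2\epsilon+o(1)$, in probability.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ consist of $n$ independent uniform points of the unit square,
conditioned on the RSK shape being $\lambda^{(n)}$. The relative order of these
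points is distributed as $\sigma_n$. By \cite[Lemma~5.1]{MS24}, each of the
tableaux $P$ and $Q$ of $\Pi$ is a uniformly random Poissonized tableau. The set
of the rescaled convex corners converges to $K$ in the Hausdorff distance.
Proposition \ref{prop:key} therefore shows that
\[ \frac1{\sqrt n}\max_j\big[\lambda'_j-N_Q(j,s)-N_P(j,t)\big]\longrightarrow D(s,t) \]
uniformly in $(s,t)$, in probability. Proposition \ref{prop:corner} now gives
\ref{Ma} and \ref{Mb} with $\Pi$ in place of the plot.

The sorted coordinates of $\Pi$ are independent of its relative order, so the
conditioning does not affect them. With probability tending to one, each point of
$\Pi$ is thus within $o(1)$ of the corresponding point of the plot. Since $L_\Pi$
is monotone and $D$ is uniformly continuous, \ref{Ma} and \ref{Mb} follow.

For \ref{Mc}, note that $c$ is non-increasing, so $D(1,1)=-c(\max K)<0$. Suppose
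that $D(s',t')=0$, and let $u\in K$ attain the maximum in \eqref{eq:D}. Then
$\cN(u,s')+\cN(u,t')=c(u)>0$, so one of the two summands is positive. A convex,
non-negative function which vanishes at $0$ is strictly increasing wherever it is
positive. For $s<s'$ and $t<t'$ we conclude that
\[ D(s,t)\geq c(u)-\cN(u,s)-\cN(u,t)>0. \qedhere \]
\end{proof}

\end{document}
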